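\documentclass[11pt, a4paper, oneside]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathrsfs, mathtools}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathscr}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclarePairedDelimiter{\abs}\lvert\rvert
\DeclarePairedDelimiter{\nrm}\lVert\rVert
\DeclarePairedDelimiter{\ip}\langle\rangle
\DeclareMathOperator{\UMD}{UMD}
\DeclareMathOperator{\HL}{HL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Vector-valued sparse domination by a change of variables}
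\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lorist and Nieraeth showed that a sparse bound for a multilinear operator is inherited by its extension to a tuple of quasi-Banach function spaces with a multilinear $\UMD$ property. We give a short proof of their theorem in its full generality. A change of variables bounds the localized lattice maximal function on half of each cube, and shrinking every cube to that half yields the global estimate. The argument needs neither a Calder\'on--Zygmund decomposition nor a recursive construction of stopping cubes.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Fefferman and Stein \cite{FS71}, maximal functions have been a basic tool for proving vector-valued inequalities. For a Banach function space $X$ the relevant object is the lattice Hardy--Littlewood maximal operator. By results of Bourgain \cite{Bo84} and Rubio de Francia \cite{Ru86}, it is bounded on both $L^2(\R;X)$ and $L^2(\R;X^*)$ exactly when $X$ is a $\UMD$ space.

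Culiuc, Di Plinio and Ou \cite{CDO17} used a maximal operator of this kind to show that sparse bounds survive the passage to $\ell^q$-valued functions. Lorist and Nieraeth \cite{LN22} then proved the same for all tuples of function spaces in a class $\UMD_{\vec r,s}$, which is recalled in Definition~\ref{def:HL}. In the Banach range their result is the following.

\begin{theorem}[{\cite[Theorem 1.2]{LN22}}]\label{thm:intro}
Fix $\vec r\in(0,\infty)^m$ and $s\in(1,\infty]$. Suppose that the operator $T$ has the following property: all $f_1,\ldots,f_m,g\in L^\infty_c(\R^d)$ admit a sparse collection $\mc S$ with
\[
\int_{\R^d}\abs{T(\vec f\,)}\abs{g}\dd x\le C_T\sum_{Q\in\mc S}\Big(\prod_{j=1}^m\ip{f_j}_{r_j,Q}\Big)\ip{g}_{s',Q}\abs{Q}.
\]
Let $\vec X\in\UMD_{\vec r,s}$ be a tuple of Banach function spaces over $(\Omega,\mu)$ with product $X$. Let $f_j\in L^\infty_c(\R^d;X_j)$ be simple functions for which $\widetilde T(\vec f\,)(x,\omega):=T(\vec f(\cdot,\omega))(x)$ defines a strongly measurable $X$-valued function. Then every $g\in L^\infty_c(\R^d)$ admits a sparse collection $\mc S$ with
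\[
\int_{\R^d}\nrm{\widetilde T(\vec f\,)}_X\abs{g}\dd x\lesssim_{\vec X,\vec r,s} C_T\sum_{Q\in\mc S}\Big(\prod_{j=1}^m\ip{\nrm{f_j}_{X_j}}_{r_j,Q}\Big)\ip{g}_{s',Q}\abs{Q}.
\]
\end{theorem}

The general form \cite[Theorem 5.1]{LN22} has an extra parameter $q$ and covers quasi-Banach function spaces. That is the form we prove, as Theorem~\ref{thm:main}.

\bigskip

Following \cite{CDO17}, the proof in \cite{LN22} uses duality and Fubini's theorem to reduce the problem to an estimate for a multisublinear lattice maximal operator. That estimate is the difficult part, and it is reached in three stages. First, a Calder\'on--Zygmund decomposition of each function gives a weak type endpoint bound. Next, successive generations of stopping cubes give a pointwise sparse bound, as in the linear case treated by H\"anninen and Lorist \cite{HL19}. Finally, the sparse operator is converted back to a scalar maximal function. There are other routes to a pointwise sparse bound, through local oscillations \cite{CMP12} or through the general principle of \cite{LLO22}, but these also rest on an endpoint bound and a recursive stopping argument.

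We keep the reduction and replace the three stages by two observations.
\begin{itemize}
\item \emph{A change of variables makes the functions bounded.} Lay out the dyadic subcubes of a cube $Q$ as intervals on the line, with lengths given by a weight that dominates the functions. The hypothesis on the spaces then applies directly. It bounds the local lattice maximal function on a set $G_Q$ that fills half of $Q$ (Lemma~\ref{lem:local}).
\item \emph{Every cube $Q$ may be replaced by $G_Q$.} This costs a factor $2$ in the scalar estimate. After Fubini's theorem, all terms that remain at a point $x$ are controlled by a single cube, the largest $Q$ with $x\in G_Q$ (Proposition~\ref{prop:lattice}).
\end{itemize}
The first observation transfers the hypothesis from $\R$ to $\R^d$ at the same time, and it works for any exponents in that hypothesis. So, unlike \cite{LN22}, we need no separate argument for independence of the dimension. We also do not need the factorization $X\cdot X^*=L^1(\Omega)$. The pointwise sparse bound for the lattice maximal operator, which is of independent interest, is bypassed and not reproved.

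The devices behind these observations have a history. Shrinking cubes to large subsets, and choosing the subsets by a quantile of a localized function, are techniques of Frazier and Jawerth for sequence spaces \cite[Proposition 2.7 and Section 5]{FJ90}. Modelling a finite filtration by intervals is folklore. For the linear lattice maximal operator, a comparison of general measures with Lebesgue measure is in \cite[Appendix A.2]{Ha17}. To exhibit a sparse collection at the very end we use the selection procedure of C\'ordoba and Fefferman \cite{CF75}, in the way it is used by Conde Alonso, Lorist and Rey \cite[Section 1]{CLR26}. What we add is the use of the change of variables in place of the endpoint theory, and its combination with shrinking to prove the extension theorem. Everything we need is proved below, apart from the three lattice lemma and textbook facts on measure theory and function spaces.

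\bigskip

The remaining sections are arranged as follows.
\begin{itemize}
\item Section~\ref{sec:prelim} fixes the terminology and contains two elementary lemmas on cubes.
\item Section~\ref{sec:max} proves the estimate for the lattice maximal operator.
\item Section~\ref{sec:main} deduces the extension theorem.
\end{itemize}

\subsection*{Notation}
For a cube $Q$ and $r\in(0,\infty)$ put $\ip{f}_{r,Q}:=(\frac1{\abs Q}\int_Q\abs f^r\dd x)^{1/r}$. If $f$ takes values in a function space over $\Omega$, this average is taken for each $\omega\in\Omega$ separately, and so are maxima. For a vector of exponents $\vec r$ we write $\frac1r:=\sum_j\frac1{r_j}$, and likewise for $\vec p$ and $\vec\rho$. Inequalities between vectors are coordinatewise. The scalar maximal operator is
\[
M_{\vec r}(\vec f\,):=\sup_Q\prod_j\ip{f_j}_{r_j,Q}\ind_Q,
\]
where $Q$ runs over all cubes. Simple functions are assumed to have bounded support. Implicit constants may depend on $d$ and $m$.

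\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces}
Our conventions are those of \cite{LN22}. A \emph{quasi-Banach function space} $X$ over a $\sigma$-finite measure space $(\Omega,\mu)$ is an order ideal in $L^0(\Omega)$ that has a lattice quasi-norm with the Fatou property and contains an a.e.\ positive function. If the quasi-norm is a norm, $X$ is a \emph{Banach function space}. The dual of an order-continuous Banach function space is again a Banach function space, acting by integration \cite[Section 1.b]{LT79}.

The space $X$ is \emph{$r$-convex} if $\nrm{(\sum_k\abs{\xi_k}^r)^{1/r}}_X^r\le\sum_k\nrm{\xi_k}_X^r$ for all finite families in $X$. For a simple $X$-valued function $f$ and a measurable set $E$ this gives
\begin{equation}\label{eq:convex}
\Big\|\Big(\int_E\abs f^r\dd x\Big)^{1/r}\Big\|_X^r\le\int_E\nrm f_X^r\dd x.
\end{equation}

The space $X^q$ is defined by $\nrm\xi_{X^q}:=\nrm{\abs\xi^{1/q}}_X^q$. The \emph{product} $X=\prod_jX_j$ of a tuple $\vec X$ is defined by
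\[
\nrm\xi_X:=\inf\Big\{\prod_j\nrm{\xi_j}_{X_j}:\abs\xi\le\prod_j\xi_j,\ 0\le\xi_j\in X_j\Big\}.
\]
As in \cite{LN22}, a \emph{tuple} of spaces is understood to have a product that is again a quasi-Banach function space. By the definitions, the product of $\vec X^q:=(X_1^q,\ldots,X_m^q)$ is $X^q$.

\subsection{Dyadic cubes and sparse collections}
Cubes are half-open and axis-parallel. By a \emph{dyadic grid} we mean one of the $3^d$ collections
\[
\ms D^\alpha:=\big\{2^{-k}\big([0,1)^d+l+(-1)^k\alpha\big):k\in\Z,\ l\in\Z^d\big\},\qquad\alpha\in\{0,\tfrac13,\tfrac23\}^d.
\]
Two cubes in the same grid are nested or disjoint. The three lattice lemma (see \cite[Lemma 3.2.26]{HNVW16}) says that each cube $Q$ lies in a cube of some $\ms D^\alpha$ of measure at most $6^d\abs Q$. Hence
\begin{equation}\label{eq:three}
M_{\vec r}(\vec f\,)\le6^{d/r}\sum_\alpha\sup_{Q\in\ms D^\alpha}\prod_j\ip{f_j}_{r_j,Q}\ind_Q.
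\end{equation}

A collection $\mc S$ of cubes is \emph{sparse} if there are pairwise disjoint measurable sets $E_Q\subseteq Q$, $Q\in\mc S$, with $\abs{E_Q}\ge\frac12\abs Q$. For numbers $c_Q\ge0$ we then have
\begin{equation}\label{eq:easy}
\sum_{Q\in\mc S}c_Q\abs Q\le2\sum_{Q\in\mc S}c_Q\abs{E_Q}\le2\int_{\R^d}\sup_{Q\in\mc S}c_Q\ind_Q\dd x.
\end{equation}

In the next two lemmas $\mc F$ is a finite subset of a dyadic grid, and $c_Q\in[0,\infty)$ for $Q\in\mc F$.

\begin{lemma}[cf.\ \cite{FJ90}]\label{lem:shrink}
If $G_Q\subseteq Q$ are measurable sets with $\abs{G_Q}\ge\frac12\abs Q$, then
\[
\int_{\R^d}\max_{Q\in\mc F}c_Q\ind_Q\dd x\le2\int_{\R^d}\max_{Q\in\mc F}c_Q\ind_{G_Q}\dd x.
\]
\end{lemma}

\begin{proof}
For $\lambda>0$, the set $\{\max_Qc_Q\ind_Q>\lambda\}$ is the disjoint union of the maximal cubes $Q\in\mc F$ with $c_Q>\lambda$. The corresponding sets $G_Q$ fill at least half of it and lie in $\{\max_Qc_Q\ind_{G_Q}>\lambda\}$. Now integrate in $\lambda$.
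\end{proof}

\begin{lemma}[cf.\ \cite{CF75,CLR26}]\label{lem:select}
There is a sparse collection $\mc S\subseteq\mc F$ with
\[
\int_{\R^d}\max_{Q\in\mc F}c_Q\ind_Q\dd x\le2\sum_{Q\in\mc S}c_Q\abs Q.
\]
\end{lemma}

\begin{proof}
Go through $\mc F$ in order of decreasing $c_Q$. Let $E_Q$ be the part of $Q$ not covered by the cubes selected earlier, and select $Q$ if $\abs{E_Q}\ge\frac12\abs Q$. The selected cubes form a sparse collection $\mc S$. Put $G_Q:=Q$ if $Q\in\mc S$, and $G_Q:=Q\setminus E_Q$ otherwise. In both cases $\abs{G_Q}\ge\frac12\abs Q$ and $c_Q\ind_{G_Q}\le\sum_{P\in\mc S}c_P\ind_P$, so the claim follows from Lemma~\ref{lem:shrink}.
\end{proof}

\section{The lattice maximal operator}\label{sec:max}

We first recall the conditions on the spaces from \cite[Definitions 3.1 and 4.1]{LN22}.

\begin{definition}\label{def:HL}
Let $\vec Y$ be an $n$-tuple of quasi-Banach function spaces with product $Y$, and let $\vec\rho\in(0,\infty)^n$. We write $\vec Y\in\HL_{\vec\rho}$ if each $Y_j$ is $\rho_j$-convex and there are $\vec p\in(0,\infty]^n$ with $\vec p>\vec\rho$ and $K\in(0,\infty)$ such that
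\begin{equation}\label{eq:HL}
\Big\|\max_{I\in\mc I}\prod_{j=1}^n\ip{u_j}_{\rho_j,I}\ind_I\Big\|_{L^p(\R;Y)}\le K\prod_{j=1}^n\nrm{u_j}_{L^{p_j}(\R;Y_j)}
\end{equation}
for all finite collections $\mc I$ of intervals and all $u_j\in L^{p_j}(\R;Y_j)$.

For an $m$-tuple $\vec X$ with product $X$ and $\vec r\in(0,\infty)^m$, $s\in(1,\infty]$, we write $\vec X\in\UMD_{\vec r,s}$ if $s>r$, the space $X$ is an order-continuous Banach function space, and $(\vec X,X^*)\in\HL_{(\vec r,s')}$.
\end{definition}

For the rest of this section fix $\vec Y\in\HL_{\vec\rho}$, with $\vec p$ and $K$ as in \eqref{eq:HL}, and put
\[
N:=4(n+1),\qquad C_0:=KN^{\frac1\rho+\frac1p}.
\]
Fix also simple functions $v_j\colon\R^d\to Y_j$ and a finite subset $\mc F$ of a dyadic grid. We will compare the functions $a_Q\in Y$ with the numbers $b_Q$, where
\begin{equation}\label{eq:ab}
a_Q:=\prod_{j=1}^n\ip{v_j}_{\rho_j,Q},\qquad b_Q:=\prod_{j=1}^n\ip{\nrm{v_j}_{Y_j}}_{\rho_j,Q}.
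\end{equation}

\begin{lemma}\label{lem:local}
For every $Q\in\mc F$ the set
\[
G_Q:=\Big\{x\in Q:\Big\|\max_{P\in\mc F,\,P\subseteq Q}a_P\ind_P(x)\Big\|_Y\le C_0b_Q\Big\}
\]
satisfies $\abs{G_Q}\ge\frac12\abs Q$.
\end{lemma}

\begin{proof}
If $b_Q=0$, then some $v_j$ vanishes a.e.\ on $Q$ and $G_Q=Q$. Otherwise we may assume by homogeneity that $\ip{\nrm{v_j}_{Y_j}}_{\rho_j,Q}=1$ for all $j$. Put
\[
w:=1+\sum_{j=1}^n\nrm{v_j}_{Y_j}^{\rho_j},\qquad w(E):=\int_Ew\dd x,
\]
so that $w(Q)=\frac N4\abs Q$. Let $\mc F_Q:=\{P\in\mc F:P\subseteq Q\}$. We call the dyadic subcubes of $Q$ with the smallest side length occurring in $\mc F_Q$ \emph{cells}.

Take an interval $I_Q\subseteq\R$ of length $w(Q)$. Cut it into intervals $I_P$ of length $w(P)$, one for each dyadic child $P$ of $Q$, and repeat this down to the cells. Then $\abs{I_P}=w(P)$, and $I_P$ is the disjoint union of the intervals $I_R$ over the cells $R\subseteq P$. Define
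\[
u_j:=\sum_{R\text{ a cell}}\Big(\frac1{w(R)}\int_R\abs{v_j}^{\rho_j}\dd x\Big)^{1/\rho_j}\ind_{I_R}.
\]
For $P\in\mc F_Q$ we have $\int_{I_P}u_j^{\rho_j}\dd t=\int_P\abs{v_j}^{\rho_j}\dd x$, and hence
\begin{equation}\label{eq:change}
a_P=\Big(\frac{w(P)}{\abs P}\Big)^{1/\rho}\prod_{j=1}^n\ip{u_j}_{\rho_j,I_P}.
\end{equation}
Moreover, \eqref{eq:convex} and $\nrm{v_j}_{Y_j}^{\rho_j}\le w$ give $\nrm{u_j}_{Y_j}\le\ind_{I_Q}$. So by \eqref{eq:HL} the function
\[
U(t):=\Big\|\max_{P\in\mc F_Q}\prod_{j=1}^n\ip{u_j}_{\rho_j,I_P}\ind_{I_P}(t)\Big\|_Y,\qquad t\in\R,
\]
satisfies $\nrm U_{L^p(\R)}\le K\abs{I_Q}^{1/p}$. It takes a constant value $U_R$ on $I_R$ for each cell $R$.

We remove two sets from $Q$.
\begin{itemize}
\item The union of the cubes $P\in\mc F_Q$ with $w(P)>N\abs P$. The maximal such cubes are disjoint, so this set has measure at most $w(Q)/N=\frac14\abs Q$.
\item The union of the cells $R$ with $U_R>KN^{1/p}$. Since $\abs R\le w(R)=\abs{I_R}$, Chebyshev's inequality shows that this set has measure at most $\abs{I_Q}/N=\frac14\abs Q$. (It is empty if $p=\infty$.)
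\end{itemize}
Let $x$ be one of the remaining points and let $R$ be its cell. Every $P\in\mc F_Q$ containing $x$ satisfies $w(P)\le N\abs P$ and $I_R\subseteq I_P$. Thus \eqref{eq:change} gives
\[
\Big\|\max_{P\in\mc F_Q}a_P\ind_P(x)\Big\|_Y\le N^{1/\rho}U_R\le C_0=C_0b_Q,
\]
that is, $x\in G_Q$.
\end{proof}

The global estimate now follows without iteration.

\begin{proposition}\label{prop:lattice}
If $\nrm\xi_{L^1(\Omega)}\le\nrm\xi_Y$ for all $\xi\in Y$, then
\[
\int_\Omega\int_{\R^d}\max_{Q\in\mc F}a_Q(\omega)\ind_Q(x)\dd x\dd\mu(\omega)\le2C_0\int_{\R^d}\max_{Q\in\mc F}b_Q\ind_Q\dd x.
\]
\end{proposition}

\begin{proof}
The sets $G_Q$ of Lemma~\ref{lem:local} do not depend on $\omega$. Applying Lemma~\ref{lem:shrink} for each $\omega$ and then Fubini's theorem, we bound the left-hand side by
\[
2\int_{\R^d}\Big\|\max_{P\in\mc F}a_P\ind_{G_P}(x)\Big\|_Y\dd x.
\]
If $x$ lies in none of the sets $G_P$, the integrand vanishes. Otherwise let $Q\in\mc F$ be the largest cube with $x\in G_Q$. Every $P\in\mc F$ with $x\in G_P$ meets $Q$ and is no larger, so $P\subseteq Q$. By the definition of $G_Q$,
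\[
\Big\|\max_{P\in\mc F}a_P\ind_{G_P}(x)\Big\|_Y\le\Big\|\max_{P\in\mc F,\,P\subseteq Q}a_P\ind_P(x)\Big\|_Y\le C_0b_Q\le C_0\max_{P\in\mc F}b_P\ind_P(x).\qedhere
\]
\end{proof}

\begin{remark}
As in \cite{LN22}, we imposed \eqref{eq:HL} on the line. Imposing it for cubes in some $\R^k$ would serve equally well. To see this, apply it to the functions $u_j(t_1)\ind_{(I_Q)^k}(t)$, and cover each box $I_P\times(I_Q)^{k-1}$ by finitely many cubes of the form $I_P\times J$ inside it. This gives the bound $\nrm U_{L^p(\R)}\le K\abs{I_Q}^{1/p}$, which was our only use of \eqref{eq:HL}.
\end{remark}

\section{Main result}\label{sec:main}

We can now prove the extension theorem in its general form. As in \cite{LN22}, $\widetilde T(\vec f\,)$ is regarded both as an $X$-valued function on $\R^d$ and as a measurable function on $\R^d\times\Omega$.

\begin{theorem}[{\cite[Theorem 5.1]{LN22}}]\label{thm:main}
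Fix $\vec r\in(0,\infty)^m$ and $0<q<s\le\infty$, and put $\frac1\sigma:=\frac1q-\frac1s$. Suppose that the operator $T$ satisfies
\begin{equation}\label{eq:in}
\nrm{T(\vec f\,)\,g}_{L^q(\R^d)}\le C_T\nrm{M_{(\vec r,\sigma)}(\vec f,g)}_{L^q(\R^d)},\qquad f_1,\ldots,f_m,g\in L^\infty_c(\R^d).
\end{equation}
Let $\vec X$ be an $m$-tuple of quasi-Banach function spaces over $(\Omega,\mu)$ with product $X$, such that $\vec X^q\in\UMD_{\vec r/q,\,s/q}$. Let $f_j\colon\R^d\to X_j$ be simple functions for which $\widetilde T(\vec f\,)(x,\omega):=T(\vec f(\cdot,\omega))(x)$ defines a strongly measurable $X$-valued function. Then, for every $g\in L^\infty_c(\R^d)$,
\begin{equation}\label{eq:out}
\big\|\nrm{\widetilde T(\vec f\,)}_X\,g\big\|_{L^q(\R^d)}\lesssim_{\vec X,q,\vec r,s}C_T\big\|M_{(\vec r,\sigma)}(\nrm{f_1}_{X_1},\ldots,\nrm{f_m}_{X_m},g)\big\|_{L^q(\R^d)},
\end{equation}
and there is a finite sparse collection $\mc S$ with
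\begin{equation}\label{eq:outsparse}
\big\|\nrm{\widetilde T(\vec f\,)}_X\,g\big\|_{L^q(\R^d)}\lesssim_{\vec X,q,\vec r,s}C_T\Big(\sum_{Q\in\mc S}\Big(\prod_{j=1}^m\ip{\nrm{f_j}_{X_j}}_{r_j,Q}^q\Big)\ip g_{\sigma,Q}^q\abs Q\Big)^{1/q}.
\end{equation}
\end{theorem}

\begin{proof}
Since $(s/q)'=\sigma/q$, the hypothesis on $\vec X$ gives
\[
\vec Y:=(X_1^q,\ldots,X_m^q,(X^q)^*)\in\HL_{\vec\rho},\qquad\vec\rho:=(\vec r/q,\sigma/q).
\]
The product $Y=X^q\cdot(X^q)^*$ satisfies $\nrm\cdot_{L^1(\Omega)}\le\nrm\cdot_Y$, so Proposition~\ref{prop:lattice} is available. Put
\[
c_Q:=\Big(\prod_{j=1}^m\ip{\nrm{f_j}_{X_j}}_{r_j,Q}^q\Big)\ip g_{\sigma,Q}^q,\qquad\Lambda:=\sup_{\mc F}\int_{\R^d}\max_{Q\in\mc F}c_Q\ind_Q\dd x,
\]
where $\mc F$ runs over the finite subsets of each dyadic grid. We claim that
\begin{equation}\label{eq:claim}
\int_{\R^d}\nrm{\widetilde T(\vec f\,)}_X^q\abs g^q\dd x\le C_1C_T^q\Lambda,\qquad C_1:=2\cdot3^d\,6^{d/\rho}C_0.
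\end{equation}

\emph{Fubini's theorem.}
Let $h\colon\R^d\to(X^q)^*$ be simple, with $h\ge0$ and $\nrm h_{(X^q)^*}\le\abs g^q$. Define $a_Q$ and $b_Q$ by \eqref{eq:ab} for $\vec v:=(\abs{f_1}^q,\ldots,\abs{f_m}^q,h)$, and note that $b_Q\le c_Q$. For a.e.\ $\omega$ the functions $f_j(\cdot,\omega)$ and $h(\cdot,\omega)^{1/q}$ belong to $L^\infty_c(\R^d)$. So \eqref{eq:in} and \eqref{eq:three} give
\begin{align*}
\int_{\R^d}\abs{\widetilde T(\vec f\,)(x,\omega)}^qh(x,\omega)\dd x&\le C_T^q\int_{\R^d}M_{\vec\rho}(\vec v(\cdot,\omega))\dd x\\
&\le6^{d/\rho}C_T^q\sum_\alpha\int_{\R^d}\sup_{Q\in\ms D^\alpha}a_Q(\omega)\ind_Q\dd x.
\end{align*}
We integrate over $\Omega$ and exhaust each $\ms D^\alpha$ by finite sets. Proposition~\ref{prop:lattice} and monotone convergence then yield
\begin{equation}\label{eq:tested}
\int_{\R^d}\int_\Omega\abs{\widetilde T(\vec f\,)}^qh\dd\mu\dd x\le C_1C_T^q\Lambda.
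\end{equation}

\emph{Duality.}
For $\eta\ge0$ in the unit ball of $(X^q)^*$ and $\xi\in X$, write $\nrm\xi_\eta:=(\int_\Omega\abs\xi^q\eta\dd\mu)^{1/q}$, so that $\nrm\xi_X=\sup_\eta\nrm\xi_\eta$. With $\theta:=\min\{1,q\}$, the functions $\nrm\cdot_\eta^\theta$ are subadditive and at most $\nrm\cdot_X^\theta$, hence equicontinuous on $X$. Outside a null set, $\widetilde T(\vec f\,)$ takes values in a separable subset of $X$. Therefore there is a sequence $(\eta_i)$ with
\[
\nrm{\widetilde T(\vec f\,)(x)}_X=\sup_i\nrm{\widetilde T(\vec f\,)(x)}_{\eta_i}\qquad\text{for a.e.\ }x.
\]
Take simple functions $0\le\gamma_k\uparrow\abs g^q$. Put $h_k(x):=\gamma_k(x)\eta_i$, where $i$ is the first index in $\{1,\ldots,k\}$ that maximizes $\nrm{\widetilde T(\vec f\,)(x)}_{\eta_i}$. Then \eqref{eq:tested} applies to $h_k$, and its inner integral increases a.e.\ to $\nrm{\widetilde T(\vec f\,)}_X^q\abs g^q$ as $k\to\infty$. This proves \eqref{eq:claim}.

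\emph{Conclusion.}
Since $\Lambda\le\int_{\R^d}\sup_Qc_Q\ind_Q\dd x$, the bound \eqref{eq:out} follows from \eqref{eq:claim}. The functions $\nrm{f_j}_{X_j}$ and $g$ are bounded and compactly supported, so $\sup_Qc_Q\ind_Q(x)$ is at most a multiple of $(1+\abs x)^{-d/\rho}$. As $s>r$, we have $\frac1\rho=1+\frac qr-\frac qs>1$, and thus $\Lambda<\infty$. Choose $\mc F$ for which the integral defining $\Lambda$ is at least $\Lambda/2$. Lemma~\ref{lem:select} gives a sparse $\mc S\subseteq\mc F$ with $\Lambda\le4\sum_{Q\in\mc S}c_Q\abs Q$, and \eqref{eq:outsparse} follows from \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
By \eqref{eq:easy}, the sparse bound for $T$ implies \eqref{eq:in} with $q=1$, $\sigma=s'$ and constant $2C_T$. The assertion is then \eqref{eq:outsparse}.
\end{proof}

\begin{remark}
A $\UMD$ Banach function space $X$ is reflexive, hence order-continuous. By the theorem of Bourgain and Rubio de Francia quoted in the introduction and H\"older's inequality, $(X,X^*)$ satisfies \eqref{eq:HL} with $\vec\rho=(1,1)$ and $\vec p=(2,2)$. Thus $X\in\UMD_{1,\infty}$, and the linear statement \cite[Theorem 1.1]{LN22} is included in Theorem~\ref{thm:intro}. The weighted bounds of \cite[Theorem 5.2]{LN22} are derived there from \eqref{eq:out}, and that derivation is unchanged.
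\end{remark}

\end{document}
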